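\documentclass[oneside]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[english]{babel}

\newcommand\bra{\langle}
\newcommand\ket{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\kX}{\mathcal{X}}
\newcommand{\kJ}{\mathcal{J}}
\newcommand{\kB}{\mathcal{B}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kG}{\mathcal{G}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\title[Heat kernel estimates by counting paths]
      {Heat kernel estimates on affine buildings\\ of type $\tilde{A}_r$ by counting paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

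\begin{document}

\begin{abstract}
We give a short proof of a global two-sided estimate for the
transition density $p^n(0,x)$ of the ``simple'' random walk on an
affine building of type $\widetilde{A}_r$. It yields the theorem of
Anker, Schapira and Trojan in rank $2$ and their upper bound in every
rank. In rank $r\ge 3$, the lower bound stated in their preprint of
2006 is false near a part of the boundary. We prove the corrected
estimate in the whole range $|x|<n$, and the original one wherever it
is true.
\end{abstract}

\maketitle

\noindent \textbf{A.M.S. classification:} Primary: 51E24; 60B15;
60J10. Secondary: 05E05; 33C52; 60F10.

\section{Introduction}
Heat kernels are known up to multiplicative constants on homogeneous
trees, by the work of Lalley \cite{L}, and on Riemannian symmetric
spaces of the noncompact type, by the work of Anker, Ji and Ostellari
(\cite{AJ}, \cite{AO}). For buildings of higher rank the question was
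taken up by Anker, Schapira and Trojan \cite{AST1}, who studied a
particular nearest neighbor random walk in type $\widetilde{A}_r$.
With the notation recalled below, their main result (Theorems 3.1 and
4.1 in \cite{AST1}) compares the transition density $p^n(0,x)$ with
\begin{equation}
\label{AST}
E_n(x)=\frac{1}{n^{|R^+|}}\,\rho^n e^{n\phi(\delta)}F_0(\overline{x})\,
\frac{1}{\sqrt{n^r\prod_{\alpha\in R^+}(1-\bra\alpha,\delta\ket)}}.
\end{equation}
It asserts that, up to constants, $E_n(x)$ is an upper bound for
$|x|<n$, and a lower bound for $|x|\le n-K$, where $K=1$ in rank $2$
and $K$ is some constant in general. The published version
\cite{AST2} contains the global result in rank $2$; in higher rank it
gives a global upper bound, and a matching lower bound in a smaller
region. Trojan \cite{T} obtained asymptotics for all isotropic walks
of finite range, in regions which approach the boundary of the
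support. All these proofs analyze oscillatory integrals, and much of
the effort goes into the walls of the Weyl chamber and the boundary
of the support.

We give here an elementary proof, which treats at once all ranks
$r\ge2$ and the whole range $|x|<n$. It also shows that the statement
of \cite{AST1} must be corrected when $r\ge3$: whatever $K$ is, the
ratio $p^n(0,x)/E_n(x)$ tends to $0$ along
$\overline{x}=(n-K)\la_2$. Theorem \ref{theosharp} gives the factor
which has to replace the product over $R^+$ in \eqref{AST}. Theorem
\ref{theoproduct} then recovers the rank $2$ theorem and the general
upper bound as they were stated, and the lower bound on exactly those
sets where it holds. These include the sector for which the argument
of \cite{AST1} is written out.

Our method has two independent steps. In the first one we compare
$p^n(0,x)$ with a number of unconstrained paths in the weight lattice.
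The main tool is the differentiation formula discovered in
\cite{AST1}. We reprove it in a form where all the terms are positive,
and we read off its coefficients instead of dividing by it under an
integral. In the second step we count the lattice paths by means of
independent Poisson variables, and this needs only Stirling's formula.
Several ideas are borrowed. Expressing tensor product multiplicities
by lattice paths through Weyl's formula is classical, see for instance
Tate and Zelditch \cite{TZ}. So are Cram\'er's exponential tilting and
the Poissonization of a multinomial law; our use of them is close in
spirit to the maximum entropy method of Barvinok and Hartigan
\cite{BH}. From the literature we take only the spherical Fourier
transform (\cite{C}, \cite{P}) and textbook identities for characters
and Hall--Littlewood polynomials \cite{M}.

The plan is the following. Section 2 collects notation and these
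standard facts, and estimates the function $F_0$. In Section 3 we
state and prove the global estimate. In Section 4 we compare it with
\eqref{AST}.

\section{Preliminaries}
We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if
$f\lesssim g\lesssim f$. Unless otherwise stated, constants depend
only on the rank $r$. We set $\N=\{0,1,2,\dots\}$.

\subsection{Root system}
Let $I=\{1,\dots,r+1\}$ and $\ka=\{z\in\R^{I}\mid \sum z_i=0\}$. We
denote by $\eps_i$ the orthogonal projection on $\ka$ of the $i$th
basis vector. Thus $\bra\eps_i,z\ket=z_i$, and $\sum u_i\eps_i=0$ if
and only if all the $u_i$ are equal. The set of positive roots is
$R^+=\{\eps_i-\eps_j\mid i<j\}$, the simple roots are
$\alpha_i=\eps_i-\eps_{i+1}$, and the fundamental weights are
$\la_i=\eps_1+\dots+\eps_i$, for $1\le i\le r$. The Weyl group $W_0$
permutes the coordinates, and
$\overline{\ka_+}=\{z\in\ka\mid z_1\ge\dots\ge z_{r+1}\}$. We set
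$$
P=\sum\Z\la_i,\quad P^+=\sum\N\la_i,\quad Q=\sum\Z\alpha_i,\quad
Q^+=\sum\N\alpha_i,\quad \eta=\sum\la_i,
$$
and $P^{++}=\eta+P^+$. For $z\in\overline{\ka_+}$ let
$|z|=\sum_i\bra\alpha_i,z\ket=z_1-z_{r+1}$. We write $e^\nu$ for the
function $z\mapsto e^{\bra\nu,z\ket}$, and we put
$$
\pi(\nu)=\prod_{\alpha\in R^+}\bra\alpha,\nu\ket,\qquad
\Delta=e^\eta\prod_{\alpha\in R^+}(1-e^{-\alpha})
=\prod_{i<j}(e^{\eps_i}-e^{\eps_j}).
$$
Both are skew-invariant under $W_0$. The operator $\pi(\partial)$
multiplies $e^\nu$ by $\pi(\nu)$.

A \emph{step} is a vector $\sum_{i\in S}\eps_i$ with
$\emptyset\ne S\subsetneq I$, that is, a conjugate of a fundamental
weight. Let $h$ be the sum of $e^v$ over all steps $v$. Then
\begin{equation}
\label{product}
h+2=\prod_{i\in I}(1+e^{\eps_i}).
\end{equation}

\subsection{The symmetric Macdonald polynomials}
For $0\le t<1$ and $\la\in P^+$, set
$$
\mathbf{c}_t=\prod_{\alpha\in R^+}\frac{1-te^{-\alpha}}{1-e^{-\alpha}},
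\qquad
H_\la^t=\frac{1}{W_{0\la}(t)}\sum_{w\in W_0}w\cdot(\mathbf{c}_t\,e^\la).
$$
Here $W_{0\la}(t)$ is the sum of $t^{\ell(w)}$ over the stabilizer of
$\la$, and $W_0(t)$ will denote the same sum over $W_0$. If we view
$\la$ as a partition with at most $r$ parts, then $H^t_\la$ is the
Hall--Littlewood polynomial in the variables
$e^{\eps_1},\dots,e^{\eps_{r+1}}$. We use the following facts from
\cite[Chapter III]{M}.
\begin{itemize}
\item[(H1)] (\S2.) The $H^t_\la$ form a basis of the $W_0$-invariant
linear combinations of the $e^\nu$, $\nu\in P$. Moreover
$H^t_{\la_i}=\sum_{v\in W_0\cdot\la_i}e^v$, and $H^0_\la$ is the Weyl
character
$\chi_\la=\Delta^{-1}\sum_{w}\det(w)\,e^{w\cdot(\la+\eta)}$.
\item[(H2)] (Pieri rule, (3.2).) The coefficients of
$H^t_{\la_i}H^t_\la$ in this basis are products of Gaussian binomial
coefficients, or zero. In particular they are polynomials in $t$ with
nonnegative coefficients. For $t=0$, the product
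$\chi_{\la_i}\chi_\la$ is the sum of the $\chi_{\la+v}$ with
$v\in W_0\cdot\la_i$ and $\la+v\in P^+$.
\item[(H3)] (Tableau formula, ($5.8'$) and ($5.11'$).) We have
$H^t_\la=\sum_T\psi_T(t)e^{\mathrm{wt}(T)}$, where $T$ runs over the
semistandard tableaux
$\emptyset=\la^{(0)}\subset\dots\subset\la^{(r+1)}=\la$. The weight
$\psi_T(t)$ is a product of factors $1-t^j$ with $j\ge1$, with at most
one factor for each $i\le r$ and each nonzero part of $\la^{(i)}$.
\end{itemize}
Now let $q\ge2$ be an integer and $q_{t_\la}=q^{2\bra\eta,\la\ket}$.
The Macdonald polynomials are
$$
P_\la=q_{t_\la}^{\frac12}N_\la^{-1}H_\la^{1/q},\qquad\text{where}\quad
N_\la=\frac{W_0(q^{-1})}{W_{0\la}(q^{-1})}\,q_{t_\la}.
$$

\subsection{Affine building and averaging operators}
Let $\kX$ be the set of vertices of a regular affine building of type
$\widetilde{A}_r$ with parameter $q$, and fix an origin $0\in\kX$. The
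spheres $V_\la(x)$, $\la\in P^+$, around a vertex $x$ form a partition
of $\kX$, and $V_\la(x)$ has $N_\la$ elements. For $x\in V_\la(0)$ we
write $\overline{x}=\la$ and $|x|=|\la|$. Let $A_\la f(x)$ be the mean
of $f$ over $V_\la(x)$.

By \cite{C} and \cite{P}, the linear span of the operators $A_\la$ is
an algebra, and $A_\la\mapsto P_\la$ extends to an algebra
homomorphism $A\mapsto\widehat{A}$. The kernel of $A$ is recovered by
the inversion formula
\begin{equation}
\label{inversion}
A(0,x)=\frac{W_0(q^{-1})}{|W_0|}\int_{\ka/2\pi Q}
\widehat{A}(i\theta)\,P_{\overline{x}}(-i\theta)\,
\frac{d\theta}{|\mathbf{c}_{1/q}(i\theta)|^2},
\end{equation}
where $d\theta$ is the Haar measure of mass one.

\subsection{The simple random walk}
The walk called simple in \cite{AST1}, and distinguished in
\cite{AST2}, jumps from $x$ to each vertex of $V_{\la_i}(x)$,
$1\le i\le r$, with probability $\rho\,q_{t_{\la_i}}^{-1/2}$, where
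$\rho$ is the normalizing constant. Its transition operator is
$A=\rho\sum_i q_{t_{\la_i}}^{-1/2}N_{\la_i}A_{\la_i}$, so that
$\widehat{A}=\rho h$ by (H1). We denote by $p^n(x,y)$ the kernel of
$A^n$.

\subsection{The function $F_0$}
Set $F_0(\la)=P_\la(0)$. The next estimate is in \cite{AST1}, with a
different proof.
\begin{prop}
\label{propF0}
For $\la\in P^+$ we have
$F_0(\la)\asymp q_{t_\la}^{-1/2}\,\pi(\la+\eta)$.
\end{prop}
\begin{proof}
In (H3) the partition $\la^{(i)}$ has at most $i$ parts. Hence
$\psi_T$ has at most $1+\dots+r=|R^+|$ factors, and
$2^{-|R^+|}\le\psi_T(1/q)\le1=\psi_T(0)$. It follows that
$H_\la^{1/q}(0)\asymp\chi_\la(0)$, which equals
$\pi(\la+\eta)/\pi(\eta)$ by Weyl's dimension formula. Finally
$N_\la\asymp q_{t_\la}$.
\end{proof}

\section{Heat kernel estimates}
For $n\ge2$ and $x\in V_\la(0)$ we put
$$
m=n+r,\qquad \mu=\la+\eta,\qquad \delta=\frac{\mu}{m}.
$$
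Thus $|x|<n$ means that $|\delta|<1$. (For $n=1$ this range reduces to
$x=0$, where $p^1$ vanishes.) Define integers $Z_j(\nu)$ and
$B_j(\nu)$ by
$$
h^j=\sum_{\nu\in P}Z_j(\nu)e^\nu,\qquad
h^j\Delta=\sum_{\nu\in P}B_j(\nu)e^\nu .
$$
So $Z_j(\nu)$ is the number of sequences of $j$ steps with sum $\nu$.
Our first result holds without any restriction on $x$.
\begin{theo}
\label{theopaths}
Let $r\ge1$. For all $n\ge2$ and $x\in\kX$,
$$
p^n(0,x)\asymp\frac{1}{n^{|R^+|}}\,\rho^nF_0(\overline{x})\,
Z_{n+r}(\overline{x}+\eta).
$$
\end{theo}

Assume now that $|\delta|<1$, and consider the function
$u\mapsto\log h(u)-\bra\delta,u\ket$ on $\ka$. It is strictly convex,
because its Hessian is the covariance of a probability measure which
charges every step. It is at least $(1-|\delta|)\log h(u)$, because
$$
\bra\delta,u\ket=\sum_{i=1}^r\bra\alpha_i,\delta\ket\bra\la_i,u\ket
\le|\delta|\log h(u).
$$
Hence it is positive and tends to infinity. Moreover it does not
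increase when $u$ is replaced by its conjugate in $\overline{\ka_+}$.
It therefore attains its minimum $\phi(\delta)$ at a unique point $s$,
which lies in $\overline{\ka_+}$, and
\begin{equation}
\label{shift}
\nabla h(s)=h(s)\,\delta,\qquad 0\le\phi(\delta)\le\log h(0).
\end{equation}
We set
$$
V(\delta)=\exp\Big(\max_{i\in I}|s_i|-\sum_{i\in I}|s_i|\Big).
$$
\begin{theo}
\label{theosharp}
Let $r\ge2$. For all $n\ge2$ and $|x|\le n-1$,
$$
p^n(0,x)\asymp\frac{1}{n^{|R^+|}}\,\rho^ne^{n\phi(\delta)}
F_0(\overline{x})\,\frac{1}{\sqrt{n^r\,V(\delta)}}.
$$
\end{theo}
Theorem \ref{theopaths} is proved in Sections
\ref{secbeginning}--\ref{secend}, and Theorem \ref{theosharp} in
Section \ref{seccount}.

\subsection{Proof: the beginning}
\label{secbeginning}
Write $h^n=\sum_{\la}b_n(\la;t)H_\la^t$. In the identity
$\widehat{A^n}=\rho^nh^n$, the coefficient of $P_\la$ on the left is
$N_\la\,p^n(0,x)$. Therefore
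\begin{equation}
\label{heat}
p^n(0,x)=\rho^nq_{t_\la}^{-\frac12}\,b_n(\la;1/q).
\end{equation}
By (H2), $b_n(\la;t)$ is a polynomial in $t$ with nonnegative
coefficients. By Weyl's formula in (H1), $b_n(\la;0)=B_n(\la+\eta)$.
Hence
\begin{equation}
\label{lower}
b_n(\la;1/q)\ge B_n(\mu)\ge0.
\end{equation}
On the other hand, insert the definition of $P_\la$ in
\eqref{inversion}. The $|W_0|$ terms have the same integral, so that
$b_n(\la;1/q)$ is the integral of
$$
\frac{h^ne^{-\la}}{\mathbf{c}_{1/q}}
=h^n\Delta\,e^{-\mu}\prod_{\alpha\in R^+}\frac{1}{1-q^{-1}e^{-\alpha}},
$$
evaluated at $i\theta$. We expand the geometric series and obtain
\begin{equation}
\label{series}
b_n(\la;1/q)=\sum_{\mathbf{k}\in\N^{R^+}}q^{-|\mathbf{k}|}\,
B_n(\mu+\beta_{\mathbf{k}}),
\end{equation}
where $|\mathbf{k}|=\sum k_\alpha$ and
$\beta_{\mathbf{k}}=\sum k_\alpha\alpha\in Q^+$.

\subsection{A ballot estimate}
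The following lemma is a factorized form of the differentiation
formula in \cite[Lemma 4.1]{AST1}. Let $D=d/dY$ act on polynomials in
one variable $Y$, let $L_k=(Y+2)^kD^k$, and let
$$
L=D^r\,L_{r-1}\cdots L_1 .
$$
\begin{lem}
\label{lemderiv}
For every polynomial $f$ we have
$\pi(\partial)[f(h)]=(Lf)(h)\,\Delta$.
\end{lem}
\begin{proof}
By linearity we may take $f=(Y+2)^l$. Write
$(l)_k=l(l-1)\cdots(l-k+1)$. Then
$Lf=(l)_1\cdots(l)_r\,(Y+2)^{l-r}$. Let $\xi_1,\dots,\xi_{r+1}$ be
independent variables and $\partial_i=\partial/\partial\xi_i$. Under
the substitution $\xi_i=e^{\eps_i}$, the operator $\pi(\partial)$
corresponds to
$$
\prod_{i<j}(\xi_i\partial_i-\xi_j\partial_j)
=\det\big(\xi_i^k\partial_i^k\big)_{i\in I,\ k=r,\dots,0}.
$$
This is Vandermonde's identity, since $\xi_i^k\partial_i^k$ is the
monic polynomial $(\,\cdot\,)_k$ evaluated at $\xi_i\partial_i$. We
apply this operator to $\prod_i(1+\xi_i)^l$ and find
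$$
\prod_{i}(1+\xi_i)^l\,
\det\Big((l)_k\Big(\frac{\xi_i}{1+\xi_i}\Big)^k\Big)
=(l)_1\cdots(l)_r\prod_i(1+\xi_i)^{l-r}\prod_{i<j}(\xi_i-\xi_j).
$$
The lemma follows from \eqref{product}.
\end{proof}

\begin{prop}
\label{propballot}
For all $n\ge2$ and $\nu\in P$,
$$
|B_n(\nu)|\asymp n^{-|R^+|}\,|\pi(\nu)|\,Z_{n+r}(\nu).
$$
\end{prop}
\begin{proof}
Both sides are $W_0$-invariant and vanish on the walls, so we may
assume that $\nu\in P^{++}$. Then $B_j(\nu)\ge0$ is the coefficient of
$\chi_{\nu-\eta}$ in $h^j$.

The operator $L$ is composed of $|R^+|$ differentiations and $|R^+|-r$
multiplications by $Y+2$, which all preserve nonnegativity of the
coefficients. Hence, with $m=n+r$,
$$
LY^m=\sum_{j=0}^n\kappa_jY^j,\qquad \kappa_j\ge0,\qquad
\sum_j\kappa_j\le(3m)^{|R^+|},
$$
and $\kappa_n=(m)_1\cdots(m)_r\ge n^{|R^+|}$. The coefficient of
$e^\nu$ in Lemma \ref{lemderiv}, for $f=Y^m$, is
$$
\pi(\nu)Z_m(\nu)=\sum_{j=0}^n\kappa_jB_j(\nu).
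$$
If $r=1$, only the term $j=n$ is present and we are done. If $r\ge2$,
it suffices to show that $B_j(\nu)\le B_n(\nu)$ for $j\le n$. By (H2),
$\chi_{\la_1}\chi_{\la_{i-1}}$ contains $\chi_{\la_i}$ for
$2\le i\le r$, while $\chi_{\la_2}\chi_{\la_r}$ contains
$\chi_{\la_1}$ and $\chi_{\la_1}\chi_{\la_r}$ contains $1$. Thus
$h^2-h-1$ is a sum of characters, and so is its product with $h^j$. In
other words
$$
B_{j+2}(\nu)\ge B_{j+1}(\nu)+B_j(\nu)\qquad(j\ge0),
$$
which gives the claim, since $n\ge2$.
\end{proof}

\subsection{End of the proof of Theorem \ref{theopaths}}
\label{secend}
We recall the classical monotonicity of weight multiplicities.
\begin{lem}
\label{lemmonotone}
If $\mu\in P^+$ and $\beta\in Q^+$, then $Z_m(\mu+\beta)\le Z_m(\mu)$.
\end{lem}
\begin{proof}
The function $h^m$ is the character of a representation of
$\mathfrak{sl}_{r+1}$. By restriction to the $\mathfrak{sl}_2$ of a
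root $\alpha$, we have $Z_m(\nu)\le Z_m(\nu-\alpha)$ whenever
$\bra\alpha,\nu\ket>0$. If $\beta\ne0$, then $\bra\beta,\beta\ket>0$,
so some simple root $\alpha$ occurring in $\beta$ satisfies
$\bra\alpha,\beta\ket>0$. Then
$Z_m(\mu+\beta)\le Z_m(\mu+\beta-\alpha)$ with $\beta-\alpha\in Q^+$,
and we conclude by induction.
\end{proof}
For $\alpha\in R^+$ we have $\bra\alpha,\mu\ket\ge1$ and
$|\bra\alpha,\beta_{\mathbf{k}}\ket|\le2|\mathbf{k}|$. So
$|\pi(\mu+\beta_{\mathbf{k}})|\le(1+2|\mathbf{k}|)^{|R^+|}\pi(\mu)$,
and Proposition \ref{propballot} and Lemma \ref{lemmonotone} give
$$
|B_n(\mu+\beta_{\mathbf{k}})|\lesssim(1+2|\mathbf{k}|)^{|R^+|}B_n(\mu).
$$
As $q\ge2$, the series \eqref{series} is at most a constant times
$B_n(\mu)$. Together with \eqref{lower}, this shows that
$$
b_n(\la;1/q)\asymp B_n(\mu)\asymp n^{-|R^+|}\pi(\mu)Z_m(\mu).
$$
Theorem \ref{theopaths} now follows from \eqref{heat} and Proposition
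\ref{propF0}. \qed

\subsection{Counting the paths}
\label{seccount}
Since $\phi$ is bounded, Theorem \ref{theosharp} is a consequence of
Theorem \ref{theopaths} and of the next proposition.
\begin{prop}
\label{propcount}
Let $r\ge2$. For $\mu\in P^{++}$, any integer $m>|\mu|$, and
$\delta=\mu/m$,
$$
Z_m(\mu)\asymp\frac{e^{m\phi(\delta)}}{\sqrt{m^r\,V(\delta)}}.
$$
\end{prop}
We need some elementary bounds on the Poisson law of mean $a>0$. Let
$g_a(j)=e^{-a}a^j/j!$ for $j\in\N$, and $g_a(j)=0$ for negative
integers $j$.
\begin{lem}
\label{lempoisson}
Fix $C\ge1$. With constants depending only on $C$, we have:
\begin{enumerate}
\item $g_a(j)\lesssim a^{-1/2}$ for all $j$.
\item $g_a(j)\gtrsim(1+a)^{-1/2}$ if $j\in\N$ and $|j-a|\le C\sqrt a$.
\item If $a\le b\le a+C\sqrt a$ and $X$ has law $g_a$, then the event
$\{0\le b-X<\max(1,\sqrt a)\}$ has probability $\gtrsim1$, and on this
event $|X-a|\le C\sqrt a$.
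\end{enumerate}
\end{lem}
\begin{proof}
For $j\in\N$, Stirling's formula gives
$g_a(j)\asymp(1+j)^{-1/2}e^{-w}$ with $w=j\log(j/a)-j+a$. The
inequalities $1-1/u\le\log u\le u-1$ give $0\le w\le(j-a)^2/a$. This
proves (2), and also (1), because $g_a$ is maximal at
$\lfloor a\rfloor$. For (3), let $l=\max(1,\sqrt a)$. The interval
$(b-l,b]$ contains at least $l/2$ integers $j$. They are nonnegative,
since $a-l>-1$. They satisfy $j-a\le C\sqrt a$ and
$a-j\le\min(a,l)\le\sqrt a$. So (2) applies to each of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propcount}]
The weight $\mu$ is a sum of $|\mu|$ steps, and every step is a sum of
two steps since $r\ge2$. Hence $Z_m(\mu)\ge1$. There are finitely many
$\mu$ for each $m$, so we may assume that $m$ is large; this is used
only in Step 3.

\smallskip
\emph{Step 1: notation.} The map $z\mapsto(-z_{r+1},\dots,-z_1)$
preserves $R^+$, $P^{++}$ and the set of steps, hence also $Z_m$,
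$\phi$ and $V$. We may thus assume that $s_1=\max_i|s_i|$. Let $k$ be
the number of positive coordinates of $s$. We have $s\ne0$, because
$\nabla h(0)=0$ and $\delta\ne0$. Also $k=r$ would give
$|s_{r+1}|>s_1$. Therefore
$$
1\le k\le r-1.
$$
Put $\sigma_i=-1$ for $i\le k$ and $\sigma_i=1$ for $i>k$. We label
each step by the set of indices where it differs from $\la_k$:
$$
v_J=\la_k+\sum_{i\in J}\sigma_i\eps_i\qquad(J\in\kJ).
$$
Here $\kJ$ consists of all subsets of $I$ except $\{1,\dots,k\}$ and
$\{k+1,\dots,r+1\}$, and the letter $J$ always denotes an element of
$\kJ$. Notice that $\kJ$ contains
$$
\kB=\big\{\emptyset,\{2\},\dots,\{r+1\}\big\},
$$
and that it contains $\{1\}$ if and only if $k\ge2$. Set
$$
a_J=m\,\frac{e^{\bra v_J,s\ket}}{h(s)}
=a_\emptyset\prod_{i\in J}e^{-|s_i|},\qquad
a_i=a_\emptyset e^{-|s_i|},\qquad y_i=\sum_{J\ni i}a_J .
$$
By \eqref{shift},
\begin{equation}
\label{means}
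\sum_Ja_J=m,\qquad
\mu=\sum_Ja_Jv_J=m\la_k+\sum_{i\in I}\sigma_iy_i\eps_i .
\end{equation}
As $a_\emptyset$ is the largest of the $a_J$, we have
$a_\emptyset\asymp m$. Since $a_1$ is the smallest of the $a_i$,
\begin{equation}
\label{domination}
a_J\le a_i\qquad\text{whenever $J$ contains $i$ or $1$.}
\end{equation}
Let $i\ge2$. By \eqref{means}, the number $y_i+\sigma_iy_1$ equals
$\mu_1-\mu_i$ if $i\le k$, and $m-(\mu_1-\mu_i)$ if $i>k$. In both
cases it is a positive integer. With \eqref{domination}, this implies
that $a_i\gtrsim1$.

\smallskip
\emph{Step 2: Poissonization and the upper bound.} Let $X_J$,
$J\in\kJ$, be independent Poisson variables with means $a_J$, and let
$$
\kE=\Big\{\sum X_J=m,\ \sum X_Jv_J=\mu\Big\}.
$$
A value $(n_J)$ of $(X_J)$ satisfying these two equations has
probability $e^{-m}m^me^{-m\phi(\delta)}/\prod n_J!$, and it accounts
for $m!/\prod n_J!$ paths. Hence
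$$
Z_m(\mu)=\frac{m!\,e^m}{m^m}\,e^{m\phi(\delta)}\,\PP(\kE)
\asymp\sqrt m\;e^{m\phi(\delta)}\,\PP(\kE).
$$
Since $\prod_{J\in\kB}a_J=a_\emptyset^{r+1}V(\delta)$, we have to show
that
\begin{equation}
\label{goal}
\PP(\kE)\asymp\prod_{J\in\kB}a_J^{-1/2}.
\end{equation}
We solve the equations of $\kE$ for the variables indexed by $\kB$.
Call the other variables \emph{free}, and set
$$
U_i=\sum_{J\ni i}(a_J-X_J),\qquad
U_i'=\sum_{J\ni i,\ |J|\ge2}(a_J-X_J).
$$
Then $U_1$ and all the $U_i'$ involve only free variables. By
\eqref{means}, $\kE$ occurs if and only if $\sum X_J=m$ and
$\sum\sigma_iU_i\eps_i=0$. The last condition means that
$U_i=-\sigma_iU_1$ for all $i\ge2$. So $\kE$ is the event that
$X_J=M_J$ for all $J\in\kB$, where
$$
M_{\{i\}}=a_i+U_i'+\sigma_iU_1,\qquad
M_\emptyset=m-\sum_{i\ge2}M_{\{i\}}-\sum_{J\notin\kB}X_J .
$$
These are functions of the free variables. They take integer values,
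because $y_i+\sigma_iy_1$ is an integer. By independence,
\begin{equation}
\label{expectation}
\PP(\kE)=\EE\prod_{J\in\kB}g_{a_J}(M_J),
\end{equation}
and Lemma \ref{lempoisson}(1) gives the upper bound in \eqref{goal}.

\smallskip
\emph{Step 3: the lower bound.} Let $\kG$ be the event that
\begin{itemize}
\item[(a)] $0\le a_J-X_J<\max(1,\sqrt{a_J})$ for all $J$ with
$|J|\ge2$, and
\item[(b)] in case $k\ge2$, also $0\le U_1<\max(1,\sqrt{a_1})$.
\end{itemize}
By Lemma \ref{lempoisson}(3), condition (a) has probability
$\gtrsim1$, and it implies $0\le U_1'\le2^r\sqrt{a_1}$. If $k\ge2$,
then $U_1=b-X_{\{1\}}$ with $b=a_1+U_1'$, and the same lemma applies
to (b), conditionally on the variables in (a). Thus
$\PP(\kG)\gtrsim1$, and on $\kG$ every free variable satisfies
$|X_J-a_J|\lesssim\sqrt{a_J}$. By \eqref{domination} and
$\sum a_J=m$, it follows that on $\kG$
$$
|M_J-a_J|\lesssim\sqrt{a_J}\qquad(J\in\kB).
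$$
It remains to check that the integers $M_J$ are nonnegative on $\kG$.
For $M_\emptyset$ this holds because $a_\emptyset\asymp m$ is large.
All the $U_i'$ are nonnegative, and so is $U_1$, which equals $U_1'$
when $k=1$. Hence $M_{\{i\}}\ge a_i$ for $i>k$. For $2\le i\le k$,
condition (b) gives
$$
M_{\{i\}}\ge a_i-U_1>a_i-\max(1,\sqrt{a_i})>-1 .
$$
We can therefore apply Lemma \ref{lempoisson}(2) on $\kG$ to each
factor in \eqref{expectation}. Since $a_J\gtrsim1$ for $J\in\kB$, we
get the lower bound in \eqref{goal}.
\end{proof}
This completes the proof of Theorem \ref{theosharp}.

\section{The estimate as a product over the roots}
\subsection{Statement of the result}
Let $r\ge2$ and
$$
\gamma=\eps_2-\eps_r=\alpha_2+\dots+\alpha_{r-1}.
$$
Thus $\gamma=0$ in rank $2$, and $\gamma$ is a positive root
otherwise. Recall that $E_n(x)$ is defined by \eqref{AST}.
\begin{theo}
\label{theoproduct}
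For all $n\ge2$ and $|x|\le n-1$,
\begin{equation}
\label{ratio}
(1-\bra\gamma,\delta\ket)^{r^2}\lesssim\frac{p^n(0,x)}{E_n(x)}
\lesssim(1-\bra\gamma,\delta\ket)^{1/2}.
\end{equation}
In particular:
\begin{enumerate}
\item In rank $2$, $p^n(0,x)\asymp E_n(x)$ in the whole range
$|x|\le n-1$.
\item In every rank, $p^n(0,x)\lesssim E_n(x)$ in the whole range
$|x|\le n-1$.
\item The reverse inequality holds uniformly on a subset of this range
if, and only if, $\bra\gamma,\delta\ket$ stays away from $1$ on that
subset.
\end{enumerate}
\end{theo}

\subsection{Proof}
Let $\Pi(\delta)=\prod_{\alpha\in R^+}(1-\bra\alpha,\delta\ket)$. By
Theorem \ref{theosharp}, the ratio in \eqref{ratio} is comparable to
$\sqrt{\Pi(\delta)/V(\delta)}$. We keep the normalization and the
notation of Step 1 above; the symmetry used there preserves $\Pi$ and
$\gamma$. For $\alpha=\eps_i-\eps_j\in R^+$, \eqref{means} gives
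$$
1-\bra\alpha,\delta\ket=\frac1m\sum_Ja_J\,(1-\bra\alpha,v_J\ket),
$$
where all the terms are nonnegative. If $j\le k$ or $i>k$, the term
$J=\emptyset$ shows that $1-\bra\alpha,\delta\ket\asymp1$. If
$i\le k<j$, then
\begin{equation}
\label{crossing}
1-\bra\alpha,\delta\ket=\frac{y_i+y_j}{m}\asymp e^{-\min(s_i,|s_j|)},
\end{equation}
because $y_l\asymp a_l$ for $l\ge2$, and $y_1\lesssim a_1\le a_j$. For
$i=1$ the minimum in \eqref{crossing} is $|s_j|$. Since
$V(\delta)=\prod_{l\ge2}e^{-|s_l|}$, we obtain
$$
\frac{\Pi(\delta)}{V(\delta)}\asymp\exp\Big(-\sum_{i=2}^kS_i\Big),
\qquad\text{where}\quad S_i=\sum_{j>k}\min(s_i,|s_j|)-s_i .
$$
If $k=1$, which is always the case in rank $2$, the sum over $i$ is
empty and $1-\bra\gamma,\delta\ket\asymp1$. This proves \eqref{ratio}
in that case.

Let now $k\ge2$ and $\tau=\min(s_2,|s_r|)$. As $k<r$, \eqref{crossing}
gives $1-\bra\gamma,\delta\ket\asymp e^{-\tau}$. In $S_i$, the term
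$j=r+1$ is at most $s_i$ and the other terms are at most $\tau$, so
that $S_i\le r\tau$. We also have
$$
S_i\ge\min(s_i,|s_r|)\qquad(2\le i\le k).
$$
Indeed, if $|s_{r+1}|\ge s_i$, it suffices to keep the terms $j=r$ and
$j=r+1$. Otherwise every minimum equals $|s_j|$, and
$S_i=s_1+\dots+s_k-s_i\ge s_1$. Altogether
$\tau\le\sum_{i=2}^kS_i\le r^2\tau$, and \eqref{ratio} follows. \qed

\begin{rem}
The condition in Theorem \ref{theoproduct}(3) is satisfied for
$|x|\le(1-\epsilon)n$, with any fixed $\epsilon>0$. It is also
satisfied, up to $|x|=n-1$, when
$\bra\la_1,s\ket\ge\dots\ge\bra\la_r,s\ket$, for then $s_2\le0$ and
$k=1$. This is the sector treated in \cite[Section 4]{AST1}, where the
remaining ones are said to be similar. But if $r\ge3$ and
$\overline{x}=(n-K)\la_2$ with a fixed integer $K\ge1$, then
$$
1-\bra\gamma,\delta\ket=\frac{K+2}{n+r},
$$
so that $p^n(0,x)/E_n(x)=O(n^{-1/2})$. Hence no choice of $K$ makes
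$E_n(x)$ a lower bound on all of $\{|x|\le n-K\}$. The derivation of
the Green function estimates in \cite[Section 5]{AST1} is not
affected, as it uses the lower bound only for $|\delta|$ away from
$1$.
\end{rem}

\begin{rem}
Theorem \ref{theopaths} also covers the tree. For $r=1$, the number
$Z_{n+1}(\mu)$ vanishes unless $n-|x|=2j$ with $j\in\N$, and then it
equals $\binom{n+1}{j}$. For $j\ge1$, Stirling's formula turns this
into $p^n(0,x)\asymp E_n(x)$.
\end{rem}

\begin{rem}
In rank $2$, Theorem \ref{theopaths} gives as well the boundary
estimate \cite[Theorem 3.2]{AST1}. Let
$\overline{x}=x_1\la_1+x_2\la_2$, with $x_1\ge x_2$ by symmetry, let
$0\le d=n-|x|\le K$, and let $n$ be large. Constants may now depend on
$K$ and $q$. A path counted by $Z_{n+2}(\mu)$ has at most $d$ steps
other than $\la_1$ and $\la_2$. Once these are chosen, the number of
steps $\la_2$ is determined, and it is at most $x_2+1+d$. Both bounds
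are attained when $d$ steps are equal to $\la_1-\la_2$. Since
$x_2\le n/2$, we get $Z_{n+2}(\mu)\asymp n^d\binom{n}{x_2+1+d}$. As
$F_0(\overline{x})\asymp q^{-n}n^2(x_2+1)$, we conclude that
$$
p^n(0,x)\asymp n^d(\rho q^{-1})^n\,\frac{x_2+1}{n}\binom{n}{x_2+1+d}
\asymp n^d(\rho q^{-1})^n\binom{n-d}{x_1-d}.
$$
\end{rem}

\end{document}
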